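\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ext}{\mathfrak e}
\newcommand{\vf}{\mathfrak v}

\title[A Brownian comparison for Gaussian tensors]
{A Brownian Comparison for Injective Norms of Inhomogeneous Gaussian Tensors}
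\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Wang recently determined, up to constants depending on the order,
the expected injective norm of a tensor with independent centred Gaussian
entries of arbitrary variances. Their proof rests on generic chaining and
a localization argument. We give a short proof that uses one application
of the Sudakov--Fernique inequality instead. The comparison process is
built from time-changed Brownian motions, and each of its sample paths is
bounded directly by weighted sums along fibres. The resulting constants
are polynomial in the order. For matrices, this is an elementary proof of
the operator-norm theorem of Lata\l a, van Handel, and Youssef. The same
comparison also yields the theorem of Dai and Wang on sparse Gaussian
tensors.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:main}

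Let $d\ge2$ and $\cI=[n_1]\times\cdots\times[n_d]$, where
$[n]=\{1,\ldots,n\}$. Denote by $\cK$ the product of the Euclidean unit
balls of $\R^{n_1},\ldots,\R^{n_d}$, and write its elements as
$x=(x^{(1)},\ldots,x^{(d)})$. The \emph{injective norm} of
$U\in\R^{\cI}$ is
\[
 \norm U_{\inj}=\sup_{x\in\cK}\sum_{\bi\in\cI}U_{\bi}
 \prod_{r=1}^d x^{(r)}_{i_r}.
\]
No absolute value is needed, since $x^{(1)}$ may be replaced by
$-x^{(1)}$. For $d=2$ this is the operator norm of a matrix.

We are concerned with the tensor
\[
 G_A=(a_{\bi}g_{\bi})_{\bi\in\cI},
\]
where $A=(a_{\bi})$ is deterministic and nonnegative and the $g_{\bi}$
are independent standard Gaussian variables. A \emph{mode-$r$ fibre} is a
subset of $\cI$ on which $i_r$ ranges over $[n_r]$ and the other
coordinates are constant. These fibres form a partition $\cF_r$ of $\cI$.
With $a_1^*\ge a_2^*\ge\cdots$ the entries of $A$ in decreasing order, put
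\[
 \sigma_r(A)=\max_{f\in\cF_r}\Big(\sum_{\bi\in f}a_{\bi}^2\Big)^{1/2},
 \qquad
 \sigma(A)=\max_{r\le d}\sigma_r(A),
 \qquad
 \beta(A)=\max_{k\le|\cI|}a_k^*\sqrt{\log(k+1)}.
\]
The norm of $G_A$ is at least the Euclidean norm of any of its fibres and
at least the modulus of any of its entries. It follows easily that
$\E\norm{G_A}_{\inj}$ is at least a constant times $\sigma(A)+\beta(A)$.
The problem is to reverse this inequality.

For matrices, Bandeira and van Handel~\cite{BvH16} used trace moments to
prove the bound $C(\sigma(A)+a_1^*\sqrt{\log(1+|\cI|)})$.
Van Handel~\cite{vH17} approached the dimension-free question through
Gaussian comparison and obtained bounds that are sharp in special cases.
Lata\l a, van Handel, and Youssef~\cite{LVHY18} settled it by combining
moment estimates with a decomposition of the matrix into blocks. A proof
without spectral theory was later found by Lata\l a and
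Strzelecka~\cite{LS25}, in their work on $\ell_p\to\ell_q$ norms.

For tensors, Bandeira et al.~\cite{BGJLR25} proved bounds for general
Gaussian series, and Lucca and Pesenti~\cite{LP26} and Lin and
Lu~\cite{LL26} proved fibre comparisons for identically distributed
entries. For the present model with $n_1=\cdots=n_d=n\ge2$,
Boedihardjo~\cite{Boed25} extended van Handel's comparison argument and
obtained
\begin{equation}\label{eq:boed}
 \E\norm{G_A}_{\inj}\le\sqrt{2d}\sum_{r=1}^d\sigma_r(A)
 +Cd^3(\log n)^2a_1^*.
\end{equation}
The sharp estimate is due to Dai and Wang~\cite{DW26}, whose proof is the
only one we know of for general $d$. It combines generic chaining, van
Handel's contraction principle and uniform convexity
estimates~\cite{vH18}, dual Sudakov minoration, entropy bounds for
ellipsoids, and a localization scheme adapted from Bednorz, Martynek, and
Meller~\cite{BMM26}. We show that none of these tools is needed.

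\subsection{Main results}

The symbols $\lesssim$, $\gtrsim$, and $\asymp$ denote comparisons up to
absolute constants, and a subscript $d$ allows dependence on the order.
We write $u_+=\max\{u,0\}$ and $u\wedge v=\min\{u,v\}$. The first result
is \cite[Theorem~1.1]{DW26}, with an explicit upper bound.

\begin{theorem}[Gaussian tensors]\label{thm:gaussian}
For all dimensions and every nonnegative $A$,
\begin{equation}\label{eq:gaussian}
 \sigma(A)+\beta(A)\lesssim\E\norm{G_A}_{\inj}
 \le2\sqrt d\sum_{r=1}^d\bigl(2\sigma_r(A)^2+3\beta(A)^2\bigr)^{1/2}.
\end{equation}
In particular, $\E\norm{G_A}_{\inj}\asymp_d\sigma(A)+\beta(A)$.
\end{theorem}

\begin{remark}[Dependence on the order]
The right side of \eqref{eq:gaussian} is at most
$4d^{3/2}(\sigma(A)+\beta(A))$. The constant is not tracked in
\cite{DW26}, where the reduction to nonnegative vectors already costs a
factor $2^d$. When all dimensions equal $n$, we obtain
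\[
 \E\norm{G_A}_{\inj}\le2\sqrt{2d}\sum_{r=1}^d\sigma_r(A)
 +4d^2\sqrt{\log(n+1)}\,a_1^*.
\]
Compared with \eqref{eq:boed}, the first term is doubled and the second
has lower order in both $n$ and $d$. We do not claim that the powers of
$d$ are optimal.
\end{remark}

Dai and Wang also allow each entry to be deleted at random. Given
$P=(p_{\bi})\in[0,1]^{\cI}$, take independent
$\delta_{\bi}\sim\operatorname{Bernoulli}(p_{\bi})$, independent of the
Gaussian variables, and set $U=(a_{\bi}\delta_{\bi}g_{\bi})_{\bi\in\cI}$.
The relevant parameters are
\[
 \ext=\E\max_{\bi\in\cI}|U_{\bi}|,
 \qquad
 \vf=\max_{r\le d}\max_{f\in\cF_r}
 \Big(\sum_{\bi\in f}p_{\bi}(a_{\bi}\wedge\ext)^2\Big)^{1/2}.
\]
The second result is \cite[Theorem~1.3]{DW26}, again with polynomial
dependence on $d$.

\begin{theorem}[Sparse Gaussian tensors]\label{thm:sparse}
For all dimensions and all $A,P$ as above,
\[
 \ext+\vf\lesssim\E\norm U_{\inj}\lesssim d^{3/2}(\ext+\vf).
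\]
\end{theorem}

The consequences drawn in \cite{DW26} for sub-Gaussian and Bernoulli
tensors use only the statement of this theorem, so we do not repeat them.

\subsection{Proof strategy}

The norm of $G_A$ is the supremum over $\cK$ of the Gaussian process
\[
 X_x=\sum_{\bi\in\cI}a_{\bi}g_{\bi}\prod_{r=1}^dx^{(r)}_{i_r}.
\]
The coefficient of $x^{(r)}_k$ in this multilinear form has variance
\begin{equation}\label{eq:t}
 t^{(r)}_k(x)=\sum_{\bi:\,i_r=k}a_{\bi}^2
 \prod_{\ell\ne r}\bigl(x^{(\ell)}_{i_\ell}\bigr)^2.
\end{equation}
The classical comparison for i.i.d.\ matrices, which goes back to Chevet
and Gordon (see \cite{DS01}), suggests replacing $X_x$ by a sum of
independent terms $u\sqrt t\,g$, one for each pair $(r,k)$, with
$u=x^{(r)}_k$ and $t=t^{(r)}_k(x)$. This is the approach of van
Handel~\cite[Theorem~4.1]{vH17} and Boedihardjo~\cite{Boed25}, and it is
our starting point. Its difficulty is that a change in $u$ can be
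cancelled by a change in $t$. The increments of the new process may then
be too small, and an error term remains. That term is treated by a
spectral decomposition in \cite{vH17} and by an entropy integral in
\cite{Boed25}.

We replace $u\sqrt t\,g$ by
\[
 t\,B\bigl(u|u|/t\bigr),
\]
where $B$ is a two-sided Brownian motion. The variance is still $u^2t$.
However, a change in $t$ can no longer cancel a change in $u$
(Lemma~\ref{lem:increments}), so the Sudakov--Fernique inequality applies
with no error term. Moreover, with $\eta=\sup_s(B(s)-|s|)$,
\[
 t\,B\bigl(u|u|/t\bigr)\le u^2+t\eta
 \qquad\text{for all $u$ and $t$ at once}.
\]
In each mode the terms $u^2$ add up to at most one. The terms $t\eta$ are
linear in $t$, so their sum is largest on a single fibre. Since $\eta$
has an exponential tail, a union bound over fibres finishes the proof.
To our knowledge, this comparison process is new.

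For the sparse model we follow \cite{DW26} in conditioning on the masks,
truncating at the scale $\ext$, and using a second moment for the lower
bound. Their symmetrization argument for the truncated fibre sums is
replaced by a direct union bound.

\section{Gaussian tensors with deterministic coefficients}
\label{sec:deterministic}

We first record the standard facts that are used and estimate the fibre
sums. We then introduce the comparison process and deduce
Theorem~\ref{thm:gaussian}.

\subsection{Standard estimates and fibre sums}

The Sudakov--Fernique inequality \cite[Theorem~7.2.11]{Ver18} states that
if $(X_x)$ and $(Y_x)$ are centred Gaussian processes on a finite set and
$\E(X_x-X_y)^2\le\E(Y_x-Y_y)^2$ for all $x,y$, then
$\E\max_xX_x\le\E\max_xY_x$.

Let $(B(s))_{s\in\R}$ be a two-sided Brownian motion. Thus
$(B(s))_{s\ge0}$ and $(B(-s))_{s\ge0}$ are independent standard Brownian
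motions. Put
\begin{equation}\label{eq:eta}
 \eta=\sup_{s\in\R}\bigl(B(s)-|s|\bigr)\ge0.
\end{equation}
Doob's maximal inequality for the two martingales
$(e^{2B(\pm s)-2s})_{s\ge0}$ gives $\Prob\{\eta>z\}\le2e^{-2z}$ for
$z\ge0$. Hence $\E e^\eta\le3$, and by convexity
\begin{equation}\label{eq:mgf}
 \E e^{\theta\eta}\le1+2\theta\le e^{2\theta},\qquad0\le\theta\le1.
\end{equation}
With $\eta_1,\eta_2,\ldots$ independent copies of $\eta$, define
\[
 m_r(A)=\E\max_{f\in\cF_r}\sum_{\bi\in f}a_{\bi}^2\eta_{i_r}.
\]

\begin{lemma}[Fibre sums]\label{lem:fibres}
For every $r$, we have $m_r(A)\le2\sigma_r(A)^2+3\beta(A)^2$.
\end{lemma}

\begin{proof}
Abbreviate $\sigma_r=\sigma_r(A)$ and $\beta=\beta(A)$. For $f\in\cF_r$,
let $S_f=\sum_{\bi\in f}a_{\bi}^2\eta_{i_r}$ and
$b_f=\max_{\bi\in f}a_{\bi}$, and discard the fibres with $b_f=0$. The
summands of $S_f$ are independent, so \eqref{eq:mgf} gives
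$\E\exp(S_f/b_f^2)\le\exp(2\sigma_r^2/b_f^2)$. Take
$z=2\sigma_r^2+2\beta^2$. Since $u_+\le b^2e^{u/b^2}$ for $u\in\R$ and
$b>0$,
\[
 m_r(A)\le z+\sum_f\E(S_f-z)_+\le z+\sum_fb_f^2e^{-2\beta^2/b_f^2}.
\]
The numbers $b_f$ are entries of $A$ at distinct positions, and
$(a_k^*)^2\le\beta^2/\log(k+1)$. The last sum is therefore at most
$(\beta^2/\log2)\sum_{k\ge1}(k+1)^{-2}\le\beta^2$.
\end{proof}

\subsection{The comparison process}

Fix $\lambda>0$. For $u\in\R$, define the centred Gaussian variables
\begin{equation}\label{eq:W}
 W(u,t)=\frac t\lambda\,B\Bigl(\frac{\lambda^2u|u|}{t}\Bigr)
 \quad(t>0),\qquad W(u,0)=0.
\end{equation}
The parameter $\lambda$ does not affect their covariance and serves only
to balance the two terms in the following bound. By \eqref{eq:eta},
\begin{equation}\label{eq:pathwise}
 W(u,t)\le\lambda u^2+\frac{t\eta}\lambda
 \qquad\text{for all }u\in\R,\ t\ge0.
\end{equation}
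Let $\rho(u,v)$ be the distance from $u$ to the segment joining $0$ and
$v$, that is,
\[
 \rho(u,v)=\begin{cases}
 (|u|-|v|)_+,&uv>0,\\
 |u|,&uv\le0.
 \end{cases}
\]
The next two lemmas bound the increments of $W$ from below and those of a
product from above, both in terms of $\rho$.

\begin{lemma}[Increments of $W$]\label{lem:increments}
For $u,v\in\R$ and $t,t'\ge0$,
\[
 \E\bigl(W(u,t)-W(v,t')\bigr)^2\ge\rho(u,v)^2\,t+\rho(v,u)^2\,t'.
\]
\end{lemma}

\begin{proof}
The two variables have variances $u^2t$ and $v^2t'$. If $uv\le0$, they
are independent and equality holds. If $uv>0$, their covariance is
$(u^2t')\wedge(v^2t)$. By symmetry we may assume $|v|\le|u|$, so that
$\rho(v,u)=0$ and $\theta=v^2/u^2\in(0,1]$. A minimum is at most a
weighted average, whence
\[
 2\bigl[(u^2t')\wedge(v^2t)\bigr]
 \le\theta u^2t'+(2-\theta)v^2t
 =v^2t'+(2\theta-\theta^2)u^2t.
\]
Subtracting this from $u^2t+v^2t'$ eliminates $t'$ and leaves
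\[
 \E\bigl(W(u,t)-W(v,t')\bigr)^2
 \ge(1-\theta)^2u^2t\ge(1-\sqrt\theta)^2u^2t=\rho(u,v)^2\,t.\qedhere
\]
\end{proof}

\begin{lemma}[Increments of a product]\label{lem:product}
For real $u_1,\ldots,u_d$ and $v_1,\ldots,v_d$,
\[
 \Big(\prod_ru_r-\prod_rv_r\Big)^2
 \le d\sum_{r=1}^d\Big[\rho(u_r,v_r)^2\prod_{\ell\ne r}u_\ell^2
 +\rho(v_r,u_r)^2\prod_{\ell\ne r}v_\ell^2\Big].
\]
\end{lemma}

\begin{proof}
If $u_rv_r\le0$ for some $r$, the $r$th bracket equals
$\prod_\ell u_\ell^2+\prod_\ell v_\ell^2$, which suffices because
$d\ge2$. Otherwise, after changing the signs of some pairs $(u_r,v_r)$,
all the numbers are positive. By symmetry, assume
$\prod_ru_r\ge\prod_rv_r$. Replacing $u_r$ by $u_r\wedge v_r$ one factor
at a time gives
\[
 0\le\prod_ru_r-\prod_rv_r\le\prod_ru_r-\prod_r(u_r\wedge v_r)
 \le\sum_r(u_r-v_r)_+\prod_{\ell\ne r}u_\ell.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

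\begin{proposition}[Reduction to fibres]\label{prop:comparison}
For every nonnegative $A$,
\[
 \E\norm{G_A}_{\inj}\le2\sqrt d\sum_{r=1}^d\sqrt{m_r(A)}.
\]
\end{proposition}

\begin{proof}
Fix $\lambda_1,\ldots,\lambda_d>0$. Take independent two-sided Brownian
motions $B^{(r)}_k$, for $r\in[d]$ and $k\in[n_r]$. Define $\eta^{(r)}_k$
and $W^{(r)}_k$ from $B^{(r)}_k$ by \eqref{eq:eta} and \eqref{eq:W}, with
$\lambda=\lambda_r$. Using the variances \eqref{eq:t}, form the centred
Gaussian process
\[
 Z_x=\sum_{r=1}^d\sum_{k=1}^{n_r}
 W^{(r)}_k\bigl(x^{(r)}_k,t^{(r)}_k(x)\bigr),\qquad x\in\cK.
\]

Let $x,y\in\cK$. Apply Lemma~\ref{lem:product} to each term below, and in
the $r$th resulting sum group the indices $\bi$ by the value $k$ of
$i_r$. Then use Lemma~\ref{lem:increments} and independence. This gives
\begin{align*}
 \E(X_x-X_y)^2
 &=\sum_{\bi}a_{\bi}^2
 \Big(\prod_rx^{(r)}_{i_r}-\prod_ry^{(r)}_{i_r}\Big)^2\\
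 &\le d\sum_{r,k}\Big[
 \rho\bigl(x^{(r)}_k,y^{(r)}_k\bigr)^2t^{(r)}_k(x)
 +\rho\bigl(y^{(r)}_k,x^{(r)}_k\bigr)^2t^{(r)}_k(y)\Big]\\
 &\le d\,\E(Z_x-Z_y)^2.
\end{align*}
By the Sudakov--Fernique inequality,
$\E\max_{x\in F}X_x\le\sqrt d\,\E\max_{x\in F}Z_x$ for every nonempty
finite $F\subset\cK$.

We next bound $Z$ pathwise. For $f\in\cF_r$, the weight
$w_f=\prod_{\ell\ne r}(x^{(\ell)}_{i_\ell})^2$ is the same for all
$\bi\in f$, and
$\sum_{f\in\cF_r}w_f=\prod_{\ell\ne r}\|x^{(\ell)}\|_2^2\le1$. Hence
\[
 \sum_kt^{(r)}_k(x)\eta^{(r)}_k
 =\sum_{f\in\cF_r}w_f\sum_{\bi\in f}a_{\bi}^2\eta^{(r)}_{i_r}
 \le\max_{f\in\cF_r}\sum_{\bi\in f}a_{\bi}^2\eta^{(r)}_{i_r}.
\]
Together with \eqref{eq:pathwise} and $\|x^{(r)}\|_2\le1$, this shows
that for all $x\in\cK$,
\[
 Z_x\le\sum_{r=1}^d\Big(\lambda_r+\frac1{\lambda_r}
 \max_{f\in\cF_r}\sum_{\bi\in f}a_{\bi}^2\eta^{(r)}_{i_r}\Big).
\]
Thus $\E\max_{x\in F}X_x\le\sqrt d\sum_r(\lambda_r+m_r(A)/\lambda_r)$.
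Let $F$ increase to a countable dense subset of $\cK$. Since $X$ is
continuous, the left side tends to $\E\norm{G_A}_{\inj}$ by monotone
convergence. It remains to take the infimum over each $\lambda_r$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
The upper bound is Proposition~\ref{prop:comparison} combined with
Lemma~\ref{lem:fibres}.

The lower bound is standard. For any fibre $f$, the norm of $G_A$ is at
least the Euclidean norm of $(a_{\bi}|g_{\bi}|)_{\bi\in f}$, so Jensen's
inequality gives
\begin{equation}\label{eq:lower}
 \E\norm{G_A}_{\inj}\ge\sqrt{2/\pi}\,\sigma(A).
\end{equation}
For a standard Gaussian variable $g$, integrating the density over
$[u+1,u+2]$ and using $(u+2)^2/2\le u^2+4$ gives
\begin{equation}\label{eq:tail}
 \Prob\{|g|>u+1\}\ge c_0e^{-u^2}\quad(u\ge0),
 \qquad c_0=\sqrt{2/\pi}\,e^{-4}.
\end{equation}
Consider the positions of the $k$ largest entries of $A$. At each of them,
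independently, $|g_{\bi}|>\sqrt{\log(k+1)}$ with probability at least
$c_0/(k+1)$. So this happens at one of them or more with probability at
least $1-e^{-c_0/2}$. Therefore
$\E\norm{G_A}_{\inj}\ge\E\max_{\bi}a_{\bi}|g_{\bi}|
\gtrsim a_k^*\sqrt{\log(k+1)}$ for every $k$.
\end{proof}

\section{Sparse Gaussian tensors}\label{sec:sparse}

Conditionally on the masks, $U$ is the Gaussian tensor with coefficients
$A\odot\delta=(a_{\bi}\delta_{\bi})$. In view of
Proposition~\ref{prop:comparison}, the main task is to average
$m_r(A\odot\delta)$. If $\ext=0$, then $U=0$ almost surely and $\vf=0$,
so we assume $\ext>0$. Sums containing $1/a_{\bi}^2$ are taken over the
indices with $a_{\bi}>0$.

\subsection{The sparse entrywise maximum}

One inequality will control both the large and the small amplitudes. Its
proof starts from a classical estimate for maxima of independent
variables; compare \cite[Lemma~2.6]{LT91}.

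\begin{lemma}[Amplitude profile]\label{lem:profile}
We have $\sum_{\bi}p_{\bi}a_{\bi}e^{-4\ext^2/a_{\bi}^2}\le2\ext/c_0$.
\end{lemma}

\begin{proof}
Let $q(z)=\Prob\{\max_{\bi}|U_{\bi}|>z\}$. For $z\ge2\ext$, Markov's
inequality gives $q(z)\le1/2$, and then independence gives
\[
 \sum_{\bi}\Prob\{|U_{\bi}|>z\}\le-\log(1-q(z))\le2q(z).
\]
Integrating over $z\ge2\ext$, we get
$\sum_{\bi}\E(|U_{\bi}|-2\ext)_+\le2\ext$. On the other hand, if
$a_{\bi}>0$, then by \eqref{eq:tail},
\[
 \E(|U_{\bi}|-2\ext)_+
 \ge p_{\bi}a_{\bi}\Prob\{|g|>2\ext/a_{\bi}+1\}
 \ge c_0p_{\bi}a_{\bi}e^{-4\ext^2/a_{\bi}^2}.\qedhere
\]
\end{proof}

\subsection{Averaging the fibre sums}

We repeat the proof of Lemma~\ref{lem:fibres}, now taking the union bound
over the position of the largest surviving amplitude in a fibre.

\begin{lemma}[Masked fibre sums]\label{lem:masked}
Let $A$ be nonnegative, and suppose that
$\sum_{\bi\in f}p_{\bi}a_{\bi}^2\le V^2$ for all $f\in\cF_r$. For every
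$\tau\ge0$,
\[
 \E_\delta\,m_r(A\odot\delta)
 \le2V^2+\tau^2+3\sum_{\bi}p_{\bi}a_{\bi}^2e^{-\tau^2/a_{\bi}^2}.
\]
\end{lemma}

\begin{proof}
Take the $\eta_k$ independent of the masks. For $\bi$ with $a_{\bi}>0$,
let $J(\bi)$ be the set of $\bj\ne\bi$ in the mode-$r$ fibre through
$\bi$ for which $a_{\bj}\le a_{\bi}$, and put
\[
 S_{\bi}=a_{\bi}^2\eta_{i_r}
 +\sum_{\bj\in J(\bi)}a_{\bj}^2\delta_{\bj}\eta_{j_r}.
\]
This variable is independent of $\delta_{\bi}$, and \eqref{eq:mgf} gives
\[
 \E e^{S_{\bi}/a_{\bi}^2}
 \le3\prod_{\bj\in J(\bi)}\bigl(1+2p_{\bj}a_{\bj}^2/a_{\bi}^2\bigr)
 \le3e^{2V^2/a_{\bi}^2}.
\]
If a fibre sum $\sum_{\bj\in f}a_{\bj}^2\delta_{\bj}\eta_{j_r}$ is
nonzero, it equals $S_{\bi}$ for any $\bi\in f$ that maximizes
$a_{\bi}\delta_{\bi}$. With $z=2V^2+\tau^2$, it follows that
\[
 \max_{f\in\cF_r}\sum_{\bj\in f}a_{\bj}^2\delta_{\bj}\eta_{j_r}
 \le z+\sum_{\bi:\,a_{\bi}>0}\delta_{\bi}(S_{\bi}-z)_+
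 \le z+\sum_{\bi}\delta_{\bi}a_{\bi}^2e^{(S_{\bi}-z)/a_{\bi}^2}.
\]
Taking expectations proves the lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $A'$ be obtained from $A$ by setting the entries larger than $\ext$
to zero. Put $U'=(a'_{\bi}\delta_{\bi}g_{\bi})$. The injective norm is at
most the sum of the moduli of the entries, so Lemma~\ref{lem:profile}
gives
\[
 \E\norm{U-U'}_{\inj}\le\sum_{\bi:\,a_{\bi}>\ext}p_{\bi}a_{\bi}
 \le e^4\sum_{\bi}p_{\bi}a_{\bi}e^{-4\ext^2/a_{\bi}^2}\lesssim\ext.
\]
Lemma~\ref{lem:masked} applies to $A'$ with $V=\vf$ and $\tau=2\ext$.
Using $a'_{\bi}\le\ext$ and Lemma~\ref{lem:profile} again, we obtain
\[
 \E_\delta\,m_r(A'\odot\delta)
 \le2\vf^2+4\ext^2+3\ext\sum_{\bi}p_{\bi}a_{\bi}e^{-4\ext^2/a_{\bi}^2}
 \lesssim\vf^2+\ext^2.
\]
Apply Proposition~\ref{prop:comparison} conditionally on the masks. By
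Jensen's inequality,
\[
 \E\norm{U'}_{\inj}
 \le2\sqrt d\sum_{r=1}^d\bigl(\E_\delta\,m_r(A'\odot\delta)\bigr)^{1/2}
 \lesssim d^{3/2}(\ext+\vf).
\]
This proves the upper bound.

For the lower bound, $\E\norm U_{\inj}\ge\ext$ is clear, so we may assume
$\vf\ge\ext$. Let $f$ be a fibre at which the maximum defining $\vf$ is
attained, and let $Y=\sum_{\bi\in f}(a_{\bi}\wedge\ext)^2\delta_{\bi}$.
Then $\E Y=\vf^2$ and $\E Y^2\le\vf^4+\ext^2\vf^2\le2\vf^4$. H\"older's
inequality in the form $(\E Y)^3\le(\E\sqrt Y)^2\,\E Y^2$ gives
$\E\sqrt Y\ge\vf/\sqrt2$. Finally, applying \eqref{eq:lower} conditionally
on the masks,
\[
 \E\norm U_{\inj}\ge\sqrt{2/\pi}\,\E\sqrt Y\ge\vf/\sqrt\pi.\qedhere
\]
\end{proof}

\end{document}
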